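\documentclass[twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}
\title{A Finite Higgs Potential via Spinorial Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a mechanism that removes the ultraviolet--sensitive part of the potential of a Goldstone Higgs to all orders in the Yukawa, partial--compositeness and gauge couplings. It applies to the cosets $SO(N)/SO(N-1)$ with $N$ odd. The whole group is gauged and is broken further by a scalar in the spinor representation, while a $Z_2$ reverses the order parameter. No operator of dimension below six can then give the Higgs a potential. This extends the conjugate--fermion mechanism, which cancels the fermion loop at second order in the mixing, and it requires no relation among couplings. We prove that no other representation can replace the spinor. For the minimal coset we construct an anomaly--free $\mathrm{Spin}(5)\times U(1)$ model with chiral fermions and one Higgs doublet, whose mass needs no counterterm at any loop order. The one--loop potential is obtained in closed form. It accommodates the observed weak scale and Higgs mass with top partners at $4$\,TeV, for a tuning of about $3\%$ with gauge loops included.
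\end{abstract}
\maketitle

\textbf{Introduction.}
No symmetry of the Standard Model (SM) protects the mass of the Higgs boson from heavy thresholds. A long--standing proposal is that the Higgs is a pseudo--Nambu--Goldstone boson (pNGB) of a coset $G/H$~\cite{KG,ACP,PW}, produced by a strong sector with decay constant $f$, coupling $g_*$ and resonance scale $m_*=g_*f$. Its potential comes from the couplings that break $G$, namely the electroweak gauging and the linear mixing $\lambda$ of the top quark with composite operators~\cite{Kaplan}. These couplings are dimensionless, so the potential is dominated by momenta of order $m_*$. It is therefore large and depends on the details of the strong dynamics.

Much work has gone into cancelling this short--distance part. Angelescu, Bally, Goertz and Hager~\cite{ABGH} showed that the $\mathcal O(\lambda^2)$ term drops out if each chiral fermion is accompanied by a conjugate one, both coupled to a pseudoreal operator that splits as $\mathbf C\oplus\bar{\mathbf C}$ under $H$. Three contributions survive: the $\mathcal O(\lambda^4)$ term, an $\mathcal O(\lambda^2m_E^2)$ term from the Dirac mass $m_E$ of the conjugates, and the gauge loop. Maximal symmetry~\cite{CMS,CMSY} and softened breaking~\cite{BG,BCG} tame the top loop but leave the gauge loop sensitive to the resonances. Twin Higgs~\cite{twin,LRtwin} and simple--group little Higgs~\cite{simple} models cancel the quadratic divergences of both. They still allow a quartic operator that gives the Higgs a mass and is generated with a logarithmic divergence. Such an operator can be pushed to higher dimension by replicating the gauge group~\cite{ACG}, which is how multi--site models become calculable~\cite{sites}.

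It is also known, since Weinberg~\cite{Weinberg} and Georgi and Pais~\cite{GP}, that a scalar mass is finite when no renormalisable potential can lift it. Recent examples use discrete groups~\cite{discrete} or large representations~\cite{BFFH}. They contain no electroweak doublet, and finding one is raised as a problem in Ref.~\cite{BFFH}.\footnote{That work considers flat directions which are not due to an enlarged symmetry of the potential. The doublet found here is a pNGB in Weinberg's sense.}

In this paper we show that all three short--distance contributions left in Ref.~\cite{ABGH} can be removed together, to all orders, without replicating the gauge group. From that work we take the idea of using a representation whose two halves are exchanged by a conjugation. The new step is to gauge $G$ and replace the dimensionless spurion by a scalar field in that representation. The first term that survives the conjugation is then an irrelevant operator. What improves is the order and generality of the cancellation. Our explicit model does not lower the numerical tuning below the best published figures.

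\textbf{Spinorial Breaking.}
We call a \emph{conjugation} any $Z_2$ that sends the order parameter $\Sigma$ to $-\Sigma$, acts on the fermions by signs, and leaves all other fields fixed.

{\it Consider an anomaly--free renormalisable theory with gauge group $G\times G'$, where $G=\mathrm{Spin}(N)$ with $N=2r+1\geq5$, and $G'$ and the fermions are arbitrary. Let the scalars be one real vector $\Sigma$ of $G$, neutral under $G'$, and any number of spinors $S_i$ of $G$. If the theory is invariant under a conjugation, then neither the tree--level potential nor its counterterm at any loop order depends on the direction of $\Sigma$. The potential for this direction is finite, and physics at a higher scale $\Lambda$ with the same symmetries changes it only at order $1/\Lambda^2$.}

The proof is an enumeration of invariants. Let $\Gamma_a$ be the Hermitian $2^r\times2^r$ gamma matrices and write $\hat\Sigma=\Sigma_a\Gamma_a$. Antisymmetrised products of at most $r$ gamma matrices span all matrices on the spinor space $\mathbf s$, and $\mathbf s$ is equivalent to its complex conjugate. Every bilinear in the $S_i$ and $S_i^*$ therefore decomposes into antisymmetric tensors,
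\begin{equation}
\mathbf s\otimes\mathbf s=\bigoplus_{k=0}^{r}\wedge^k\,\mathbf N .
\label{eq:clifford}
\end{equation}
The centre of $G$ reverses all spinors and fixes $\Sigma$, so an invariant contains an even number of spinors. Up to dimension four there are three cases.

(i) An invariant without spinors is a function of $\Sigma^2$.

(ii) An invariant with four spinors contains no $\Sigma$.

(iii) An invariant with two spinors contains at most two factors of $\Sigma$. With one factor it is a cubic term such as
\begin{equation}
S^\dagger\hat\Sigma\,S ,
\label{eq:cubic}
\end{equation}
which is odd under the conjugation. With two factors, $\Sigma_a\Sigma_b$ splits into its trace and a traceless symmetric tensor. The latter does not occur in Eq.~\eqref{eq:clifford}, so only $\Sigma^2$ can appear.

The most general potential is thus
\begin{equation}
V_0=m_\Sigma^2\Sigma^2+\lambda_\Sigma(\Sigma^2)^2+\Sigma^2\,B(S)+U(S),
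\label{eq:V0}
\end{equation}
with $B$ quadratic in the spinors. It has an accidental $O(N)$ symmetry acting on $\Sigma$ alone.

Gauge and Yukawa couplings break this $O(N)$, so loops do generate a potential for the direction of $\Sigma$. However, the counterterms of an anomaly--free gauge theory are those of its symmetric phase, that is, invariant operators of dimension at most four~\cite{BRS}. The counterterm potential therefore has the form \eqref{eq:V0} at every loop order. Once the other parameters are renormalised, the vacuum alignment and the pNGB masses are finite predictions.

Finally, an allowed term contains an even number of spinors and an even number of $\Sigma$'s. The first direction--dependent operator thus has dimension six, for example
\begin{equation}
\frac{c}{\Lambda^2}\big(S^\dagger\hat\Sigma\,S\big)^2 .
\label{eq:dim6}
\end{equation}
This completes the proof. No two couplings had to be equal, and no continuous global symmetry was imposed.

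The conjugation may also be broken by fermion masses without losing finiteness. Suppose the mass matrix is a sum of terms, each invariant under \emph{some} conjugation that is a symmetry of the dimensionless couplings. The signs given to the fermions may differ from term to term. The only new candidates for a direction--dependent counterterm are the cubics \eqref{eq:cubic}, whose coefficients have dimension one. In minimal subtraction, counterterms are polynomial in the fermion masses and the squared scalar masses~\cite{Collins}, so these coefficients are linear in the fermion masses. The part linear in any one term can be computed with the others set to zero. A conjugation is then exact, and that part vanishes. Hence the cubic can be left out of the Lagrangian, and any value it acquires from loops is finite.

The choice of the spinor is forced. {\it If $S$ is in any other non--trivial irreducible representation of $G$, gauge loops generate a direction--dependent quartic with a logarithmic divergence at order $g^4$.} We prove this in Appendix~\ref{app:A}.

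\textbf{Composite Completion.}
The cancellation does not require $\Sigma$ to be elementary. Let $\Sigma=fn$, with $n^2=1$, be the order parameter of a strong sector invariant under $G$ and a conjugation. We gauge $G$, and let complete $G$ multiplets of elementary fermions mix with operators in arbitrary representations,
\begin{equation}
\mathcal L_{\rm PC}=\sum_k\lambda_k\,\bar\psi_k\,\mathcal O_k+\text{h.c.},
\end{equation}
where $\psi_k$ and $\mathcal O_k$ have the same parity. The only other source of $G$ breaking is $\langle S\rangle$, which gives masses of order $m_S\ll m_*$ to the unwanted elementary states.

Now integrate out all modes above a scale between $m_S$ and $m_*$. The resulting potential $V_{\rm UV}$ is an invariant power series in $S$, whose coefficients are functions of $n$. We expand them in spherical harmonics. The harmonics of degree $\ell$ form the traceless symmetric tensor of rank $\ell$ and have parity $(-1)^\ell$. At order $S^0$ only $\ell=0$ is invariant. At order $S^2$, Eq.~\eqref{eq:clifford} allows $\ell=0$ and $\ell=1$, and the conjugation removes $\ell=1$. Therefore
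\begin{equation}
V_{\rm UV}(n,S)=\text{($n$--independent)}+\mathcal O(S^4).
\label{eq:VUV}
\end{equation}
This holds to all orders in $\lambda_k$, $g$ and $g_*$. It uses neither a large--$N$ limit nor a truncation to two--point functions.

If $S$ couples only to elementary fields, power counting estimates the contribution of momenta near $m_*$ as
\begin{equation}
\delta V\sim\frac{\epsilon^2f^2m_S^2}{16\pi^2}\times\frac{m_S^2}{m_*^2},\qquad\epsilon=g,\ \lambda .
\end{equation}
The first factor is the size of the calculable long--distance potential. Its dependence on the resonances decouples as a power.

The relation to Ref.~\cite{ABGH} is clearest for $N=11$, the custodial coset of that work. There $\mathbf{32}\to\mathbf{16}\oplus\overline{\mathbf{16}}$, and the two halves are the eigenspaces of $\hat n=n_a\Gamma_a$. If $P$ projects on the elementary fermions, the $\mathcal O(\lambda^2)$ potential is proportional to ${\rm Tr}(P\hat n)$, which the conjugate fermions cancel. The next term, $\lambda^4\,{\rm Tr}(P\hat nP\hat n)$, is even in $n$ and is generated at $m_*$ without suppression. In our setting $P$ is replaced by $SS^\dagger/m_*^2$, and this term becomes Eq.~\eqref{eq:dim6}. The two halves also need not be complex conjugates, so the minimal coset becomes available.

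\textbf{Concrete Model.}
We take $N=5$ and the gauge group $SU(3)_c\times\mathrm{Spin}(5)\times U(1)_X$, with hypercharge $Y=T_R^3+X$. The scalars and one generation of quarks are
\begin{equation}
\begin{array}{ll}
\text{even}&\text{odd}\\[2pt]
S:\ (\mathbf1,\mathbf4)_{1/2}&\Sigma:\ (\mathbf1,\mathbf5)_0\\
Q_L:\ (\mathbf3,\mathbf4)_{1/6}&\chi_L,\chi_R:\ (\mathbf3,\mathbf4)_{1/6}\\
T_R:\ (\mathbf3,\mathbf1)_{2/3}&t_R:\ (\mathbf3,\mathbf1)_{2/3}\\
B_R:\ (\mathbf3,\mathbf1)_{-1/3}\quad&b_R:\ (\mathbf3,\mathbf1)_{-1/3}
\end{array}
\end{equation}
The leptons follow the same pattern without colour, with $(\tfrac16,\tfrac23,-\tfrac13)\to(-\tfrac12,0,-1)$.

Each generation is anomaly--free. Colour is vector--like, and the remaining conditions read
\begin{align}
\mathrm{Spin}(5)^2X:&\quad3\cdot\tfrac16-\tfrac12=0,\nonumber\\
SU(3)^2X:&\quad\tfrac46-2\left(\tfrac23-\tfrac13\right)=0,\nonumber\\
X^3:&\quad3\left(\tfrac4{216}-\tfrac{14}{27}\right)+\left(-\tfrac12+2\right)=0 .
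\end{align}
The trace of $X$ vanishes for quarks and leptons separately. The number of Weyl fourplets is even, so there is no Witten anomaly~\cite{Witten}.

Since $\mathrm{Spin}(5)$ acts transitively on the unit spinors, $V_0$ depends only on $\Sigma^2$ and $S^\dagger S$. Its symmetry is $O(5)\times O(8)$. The vacuum $\Sigma^2=f^2$, $S^\dagger S=w^2/2$ has $4+7$ massless scalars. The spinor breaks the gauge group to the SM, and seven of them are eaten. The remaining four form one Higgs doublet. We define the misalignment angle and its decay constant by
\begin{equation}
S^\dagger\hat\Sigma S=\frac{fw^2}{2}\cos\theta,\qquad\frac1{F^2}=\frac1{f^2}+\frac4{w^2}.
\end{equation}
The canonical Higgs field is $h=F\theta$, and the weak scale is $v=F\sin\theta$.

The most general renormalisable quark interactions are
\begin{align}
-\mathcal L={}&y_1\bar Q_L\tilde S\,T_R+y_2\bar Q_L\hat\Sigma\chi_R+M\bar\chi_L\chi_R+y_3\bar\chi_L\tilde S\,t_R\nonumber\\
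&+y_1'\bar Q_LS\,B_R+y_3'\bar\chi_LS\,b_R+\text{h.c.},
\label{eq:yuk}
\end{align}
where $\tilde S$ is the charge conjugate of $S$. At $\theta=0$ the massless quarks are exactly those of the SM. The bottom is light for small $y_3'$, and we neglect its loop together with those of the other light fermions.

Several ingredients have appeared before. A spinor scalar breaks $SO(5)\times U(1)$ in gauge--Higgs unification~\cite{GHU}, and the top sector has the structure of maximal symmetry~\cite{CMSY}. For $w\gg f$ the bosonic sector reduces to the linear $SO(5)/SO(4)$ model~\cite{linear}. For $f\gg w$ it reduces to the left--right twin Higgs~\cite{LRtwin}, with the otherwise free symmetry--breaking quartic now calculable.

A realistic Higgs mass will require a small cubic term,
\begin{equation}
V_\kappa=-\kappa\,S^\dagger\hat\Sigma S\equiv-\rho F^2\cos\theta .
\end{equation}
It can be generated finitely. We add heavy colourless Dirac fermions $\zeta,\zeta'\sim\mathbf4_{1/2}$ and $\eta\sim\mathbf1_0$ with
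\begin{align}
-\mathcal L={}&z_1\bar\zeta_L\hat\Sigma\zeta_R'+z_2\bar\zeta_L'S\,\eta_R+z_3\bar\eta_LS^\dagger\zeta_R\nonumber\\
&+M_1\bar\zeta_L\zeta_R+M_2\bar\zeta_L'\zeta_R'+M_3\bar\eta_L\eta_R+\text{h.c.}
\end{align}
The three Yukawa couplings conserve three separate fermion numbers, which forbid further dimensionless terms. The six couplings form a closed ring. Removing any one mass opens the ring, and signs can then be assigned along it so that a conjugation is exact. The soft--breaking condition above is therefore met, and the Higgs potential stays finite to all orders. For real parameters, the triangle diagram gives
\begin{equation}
\kappa=\frac{z_1z_2z_3}{4\pi^2}\int_0^\infty\!\frac{M_1M_2M_3\,x\,dx}{\prod_k(x+M_k^2)},
\end{equation}
which equals $z_1z_2z_3M_1/8\pi^2$ for equal masses.

\textbf{Analysis of the Potential.}
In Landau gauge the scalar loop is independent of $\theta$, because it is computed from $V_0$. The $W$, $Z$ and top sectors have characteristic polynomials of a common form, derived in Appendix~\ref{app:B}:
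\begin{equation}
\det(x+\mathcal M_i^2)=x\prod_k(x+M_{ik}^2)+m_i^2\prod_kM_{ik}^2 .
\label{eq:det}
\end{equation}
Here $x$ is the squared Euclidean momentum, the $M_{ik}$ are the partner masses at $\theta=0$, and $\theta$--independent factors are dropped. The Higgs enters only through $m_i\propto\sin\theta$, which is the light eigenvalue up to relative corrections $m_i^2/M_{ik}^2$.

For the gauge bosons, $m_W=gv/2$ and $m_Z=\sqrt{g^2+g'^2}\,v/2$, with $g'^{-2}=g^{-2}+g_X^{-2}$. The partners are $\{M_R,M_D\}$ for the $W$ and $\{M_{Z'},M_D\}$ for the $Z$, where
\begin{gather}
M_R^2=\frac{g^2w^2}{4},\qquad M_{Z'}^2=\frac{(g^2+g_X^2)w^2}{4},\nonumber\\
M_D^2=\frac{g^2(w^2+4f^2)}{8}.
\label{eq:vectors}
\end{gather}
For the top we set $m_{1,3}=y_{1,3}w/\sqrt2$ and $m_2=y_2f$. The partners are a doublet of mass $M_Q$ and two singlets of masses $M_\pm$, with
\begin{align}
M_Q^2&=m_2^2+M^2,\nonumber\\
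M_+^2+M_-^2&=m_1^2+m_2^2+m_3^2+M^2,\nonumber\\
M_+^2M_-^2&=m_1^2M^2+m_1^2m_3^2+m_2^2m_3^2,\nonumber\\
m_t&=\frac{m_1m_2m_3M}{M_QM_+M_-}\sin\theta .
\label{eq:tops}
\end{align}

The one--loop potential~\cite{CW} is then
\begin{equation}
V=V_\kappa+\sum_{i}\frac{n_i}{32\pi^2}\int_0^\infty\!dx\,x\,\ln\!\left(1+\frac{m_i^2R_i(x)}{x}\right),
\label{eq:CW}
\end{equation}
with $(n_W,n_Z,n_t)=(6,3,-12)$ and
\begin{equation}
R_i(x)=\prod_k\frac{M_{ik}^2}{x+M_{ik}^2}.
\end{equation}
The integrands fall as $x^{-2}$ for the gauge bosons and as $x^{-3}$ for the top. Each sector converges by itself for all values of the couplings, as the general result requires.

For $m_i\ll M_{ik}$ each integral equals
\begin{equation}
m_i^2J_i+\frac{m_i^4}{2}\left(\ln\frac{m_i^2}{\mu_i^2}-\frac12\right),\qquad J_i=\int_0^\infty\!R_i\,dx,
\label{eq:expand}
\end{equation}
where $\mu_i$ is defined in Appendix~\ref{app:B}. The gauge and top loops thus add $+\delta_g$ and $-\delta_t$ to the squared mass of $h$ at the origin, with
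\begin{align}
\delta_g&=\frac{3}{64\pi^2}\left[2g^2J_W+(g^2+g'^2)J_Z\right],\nonumber\\
\delta_t&=\frac{3m_t^2}{4\pi^2v^2}\,J_t .
\end{align}
For two partners with squared masses $A$ and $B$, one has $J=AB\ln(A/B)/(A-B)$.

Let $\xi=\sin^2\theta$ and $L=\ln(\mu_t^2/m_t^2)$. We drop the $m_W^4$ and $m_Z^4$ terms, which shift $m_h$ by about $1\%$ at the point below. The conditions $\partial_\xi V=0$ and $m_h^2=4\xi(1-\xi)\,\partial_\xi^2V/F^2$ become
\begin{align}
\delta_t&=\delta_g+\frac{\rho}{\sqrt{1-\xi}}+\frac{3m_t^4}{4\pi^2v^2}\,L,\label{eq:min}\\
m_h^2&=\frac{\rho\,\xi}{\sqrt{1-\xi}}+(1-\xi)\frac{3m_t^4}{2\pi^2v^2}\,(L-1).\label{eq:mh}
\end{align}

These equations can be solved by hand on the slice $m_1=m_3=m$, $m_2^2+M^2=m^2$. There the top partners have masses $(m,m,\sqrt2\,m)$, and
\begin{equation}
J_t=2(1-\ln2)\,m^2,\qquad\mu_t^2=2^9e^{-25/3}m^2 .
\label{eq:slice}
\end{equation}
We use $v=246$\,GeV, $m_h=125$\,GeV and the TeV--scale values $m_t=150$\,GeV, $g=0.64$, $g'=0.36$. We choose $F=1$\,TeV and $w=13$\,TeV, so that $f=1.01$\,TeV and
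\begin{equation}
(M_D,M_R,M_{Z'})=(3.0,\,4.2,\,5.0)\,\text{TeV}.
\end{equation}
This gives $J_W=12.2\,\text{TeV}^2$, $J_Z=14.3\,\text{TeV}^2$ and $\delta_g=0.084\,\text{TeV}^2$. Equations~\eqref{eq:min} and \eqref{eq:mh} are then solved by
\begin{equation}
m=4.0\,\text{TeV},\qquad\rho=0.18\,\text{TeV}^2,
\end{equation}
for which $L=4.5$ and $\delta_t=0.28\,\text{TeV}^2$. The underlying parameters are $y_1=y_3=0.43$, $y_2=0.87$, $M=3.9$\,TeV and $\kappa\simeq2$\,GeV. The last follows, for instance, from $z_k\simeq0.2$ and $M_k=20$\,TeV. All gauge and Yukawa couplings that enter are below one.

Comparing the largest contribution with the physical Higgs mass, the tuning is
\begin{equation}
\Delta=\frac{2\delta_t}{m_h^2}\simeq35 .
\end{equation}
This is larger than the sensitivities of $10$--$20$ reported in Ref.~\cite{ABGH} for fermion loops alone at $f=1.6$\,TeV, and than the tuning found in Ref.~\cite{BCG}. It includes the gauge loop, and higher orders correct it only by finite amounts.

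As in twin Higgs models, the scales $f$ and $w$ must themselves be stabilised by a completion, and $\Delta$ does not include their tuning. Such a completion shifts the squared Higgs mass by about $c\,w^4/2\Lambda^2$ through Eq.~\eqref{eq:dim6}. A low $\Lambda$ therefore requires that $\Sigma$ and $S$ communicate only through loops. The tail of the gauge integrals in Eq.~\eqref{eq:CW} corresponds to $c\sim10^{-4}$.

\textbf{Phenomenology.}
The new vectors are an electroweak doublet of mass $M_D$, a charged singlet of mass $M_R$, and a $Z'$. Their masses and the misalignment are not independent. From Eq.~\eqref{eq:vectors},
\begin{equation}
M_{Z'}^2=\frac{g^2M_R^2}{g^2-g'^2},\qquad\xi=\frac{8\,m_W^2M_D^2}{M_R^2\,(2M_D^2-M_R^2)} .
\end{equation}
These two relations are the most direct test of the mechanism. The $Z'$ couples to light fermions through their hypercharge, and its mass at our benchmark is comparable to present dilepton limits~\cite{ATLAS}.

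Since $m_W$, $m_Z$ and $m_t$ are all proportional to $\sin\theta$, their Higgs couplings are rescaled by $\cos\theta\simeq0.97$, up to terms suppressed by heavy masses. The same factor applies to gluon fusion, because the determinant of the top mass matrix is $m_1m_2m_3M\sin\theta$. The ratio $m_W/m_Z$ receives no tree--level correction of order $\xi$.

All new quarks carry ordinary baryon number, and none has to be light. At the benchmark, $b_L$ has a singlet admixture $m_2\sin\theta/M_Q\simeq0.05$. This shifts its coupling to the $Z$ at the $10^{-3}$ level, close to current sensitivity, and decreases with $M$. We have not performed a precision or flavour fit, so the benchmark should be read as an illustration.

\textbf{Conclusions.}
We have shown that a conjugation symmetry protects the Higgs much more strongly when the spurion it acts with is a scalar in the spinor representation. For conjugate fermions~\cite{ABGH} the cancellation covers the fermion loop at $\mathcal O(\lambda^2)$. Here it covers fermion and gauge loops to all orders, for any strong sector with the stated symmetries, and leaves only a power--suppressed dependence on short distances. The spinor is the only representation with this property.

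The minimal realisation has one simple electroweak factor, a $U(1)$ and two scalar multiplets. It contains the chiral SM fermions and one Higgs doublet with a finite potential. The remaining tuning is set by the masses of the $Z'$ and by the need to generate the Higgs quartic through the cubic term. A more efficient source for the quartic, and a complete $SO(11)$ model, remain to be found.

\appendix
\section{Proof that the Spinor is Necessary}\label{app:A}
Let $S$ be in an irreducible representation of $\mathrm{Spin}(2r+1)$ with generators $J_{ab}$. The gauge boson mass matrix is a sum $\mathcal M_\Sigma^2+\mathcal M_S^2$, and the logarithmic divergence of the one--loop potential is proportional to the trace of its square. Since $\mathcal M_\Sigma^2$ is proportional to the projector on the generators $n_aJ_{ab}$, the mixed term is
\begin{align}
{\rm Tr}\big(\mathcal M_\Sigma^2\mathcal M_S^2\big)&\propto g^4\,\Sigma_a\Sigma_c\,S^\dagger J_{ab}J_{cb}S\nonumber\\
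&=g^4\,\Sigma^2\,S^\dagger\big[C_G-C_H(n)\big]S .
\end{align}
Here $C_G$ and $C_H(n)$ are the quadratic Casimirs of $G$ and of the stabiliser of $n$.

Suppose this expression is independent of $n$ for all $S$. Then the Hermitian operator $C_H(n)$ is independent of $n$. Because a rotation of $n$ conjugates $C_H(n)$ by the corresponding group element, $C_H$ commutes with $G$. By Schur's lemma it is a multiple of the identity.

The branching rule~\cite{GW} states that the highest weight $(l_1,\dots,l_r)$ contains each $\mathrm{Spin}(2r)$ highest weight $(k_1,\dots,k_r)$ with
\begin{equation}
l_1\ge k_1\ge l_2\ge k_2\ge\dots\ge l_r\ge|k_r|
\end{equation}
and $l_i-k_i$ integer. On that component,
\begin{equation}
C_H=\sum_{i=1}^rk_i\,(k_i+2r-2i).
\end{equation}
The $k_i$ vary independently within their ranges. For $i<r$ the summand increases strictly with $k_i\geq0$, so a constant $C_H$ requires $l_i=l_{i+1}$. The last summand is $k_r^2$, which is constant only for $l_r=0$ or $\tfrac12$. The representation is therefore the singlet or the spinor.

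\section{Proof of the Mass Formulae}\label{app:B}
\emph{Gauge bosons.} Let $A^{ab}$, with $a<b$, be the gauge fields of the generators $J_{ab}/\sqrt2$, and set $W_{L,R}^i=(A^{jk}\pm A^{i4})/\sqrt2$ for cyclic $ijk$. We take $\langle S\rangle$ to have $\Gamma_5=1$ and $T_R^3=-\tfrac12$, and $n=(0,0,0,s_\theta,c_\theta)$. With $\omega=g^2w^2/8$ and $\varphi=g^2f^2/2$, the mass terms are
\begin{align}
2\mathcal L={}&2\omega\Big[(W_R^1)^2+(W_R^2)^2+\big(W_R^3-\tfrac{g_X}{g}B_X\big)^2\Big]\nonumber\\
&+\omega\sum_{a=1}^4(A^{a5})^2+\varphi\,(A^{45})^2\nonumber\\
&+\varphi\sum_{i=1}^3\Big[\tfrac{s_\theta}{\sqrt2}(W_L^i-W_R^i)+c_\theta A^{i5}\Big]^2 .
\end{align}
The field $A^{45}$ decouples, with squared mass $M_D^2=\omega+\varphi$. If $\theta$ varies in spacetime, $A^{45}$ mixes with $\partial\theta$. Integrating it out leaves $\tfrac12F^2(\partial\theta)^2$, with $F^2=f^2\omega/(\omega+\varphi)$.

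Put $t=g'/g$, so that $M_{Z'}^2=2\omega/(1-t^2)$. In the basis $(W_L^3,B_Y,Z',A^{35})$ the neutral mass matrix is ${\rm diag}(0,0,M_{Z'}^2,\omega)+\varphi\,uu^T$, with
\begin{equation}
u=\Big(\tfrac{s_\theta}{\sqrt2},\,-\tfrac{t\,s_\theta}{\sqrt2},\,-\tfrac{\sqrt{1-t^2}\,s_\theta}{\sqrt2},\,c_\theta\Big).
\end{equation}
We use $\det(D+\varphi uu^T)=\det D\,(1+\varphi\,u^TD^{-1}u)$ and remove the photon factor $x$. The result is
\begin{align}
&x(x+M_{Z'}^2)(x+M_D^2)\\
&+\varphi s_\theta^2\Big[\big(\omega-\tfrac{1-t^2}{2}M_{Z'}^2\big)x+\tfrac{1+t^2}{2}\,\omega M_{Z'}^2\Big].\nonumber
\end{align}
The coefficient of $x$ in the bracket vanishes, which is the cancellation of the logarithmic divergence. Since $\varphi\omega/2M_D^2=g^2F^2/4$, the remainder is $m_Z^2M_{Z'}^2M_D^2$. The charged sector is the case $t=0$.

\emph{Top sector.} The charge--$\tfrac23$ components of each fourplet are one member of the doublet and one singlet. On this two--dimensional space,
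\begin{equation}
\hat n=\begin{pmatrix}-c_\theta&s_\theta\\s_\theta&c_\theta\end{pmatrix},\qquad e=\begin{pmatrix}0\\1\end{pmatrix},\qquad\Pi=ee^T .
\end{equation}
With rows $(Q_L,\chi_L)$ and columns $(T_R,\chi_R,t_R)$, Eq.~\eqref{eq:yuk} gives
\begin{equation}
\mathcal M=\begin{pmatrix}m_1e&m_2\hat n&0\\0&M&m_3e\end{pmatrix}.
\end{equation}
After rotating $\chi_L$ by $\hat n$, the matrix $x+\mathcal M\mathcal M^T$ has off--diagonal blocks $m_2M$ times the identity, and diagonal blocks
\begin{equation}
A=x+m_2^2+m_1^2\Pi,\qquad B=x+M^2+m_3^2\,\hat n\Pi\hat n .
\end{equation}
Its determinant is
\begin{equation}
\det A\,\det B-m_2^2M^2\,{\rm Tr}(AB)+m_2^4M^4 .
\end{equation}
The angle enters only through ${\rm Tr}(\Pi\hat n\Pi\hat n)=c_\theta^2$. The determinant therefore equals its value at $\theta=0$,
\begin{equation}
x(x+M_Q^2)\big[(x+m_1^2+m_2^2)(x+m_3^2+M^2)-m_2^2M^2\big],
\end{equation}
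plus $m_1^2m_2^2m_3^2M^2s_\theta^2$. This proves Eqs.~\eqref{eq:det} and \eqref{eq:tops}.

\emph{Expansion.} In Eq.~\eqref{eq:CW} write $\ln(1+z)=z+[\ln(1+z)-z]$. The first term gives $m_i^2J_i$. We split the remaining integral at $x_0$, with $m_i^2\ll x_0\ll M_{ik}^2$. Below $x_0$ we may set $R_i=1$, which gives $\tfrac12m_i^4[\ln(m_i^2/x_0)-\tfrac12]$. Above $x_0$ the bracket is $-z^2/2$, which gives $-\tfrac12m_i^4\ln(\mu_i^2/x_0)$, where
\begin{equation}
\ln\mu_i^2=\lim_{x_0\to0}\Big[\ln x_0+\int_{x_0}^\infty\frac{dx}{x}\,R_i^2\Big].
\end{equation}
The sum is Eq.~\eqref{eq:expand}, up to terms suppressed by powers of $m_i/M_{ik}$.

On the benchmark slice, $R_t=2/[(1+y)^2(2+y)]$ with $y=x/m^2$, and
\begin{align}
R_t={}&\frac{2}{(1+y)^2}-\frac{2}{1+y}+\frac{2}{2+y},\nonumber\\
\frac{R_t^2}{y}={}&\frac1y+\frac{8}{1+y}-\frac{8}{(1+y)^2}+\frac{4}{(1+y)^3}\nonumber\\
&-\frac{4}{(1+y)^4}-\frac{9}{2+y}-\frac{2}{(2+y)^2}.
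\end{align}
Integrating these gives Eq.~\eqref{eq:slice}.

\end{document}
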